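\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Odd perturbations of the $\phi^4$ kink]{Odd perturbations of the $\phi^4$ kink: a short proof of asymptotic stability in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kowalczyk, Martel and Mu\~noz proved that the kink $\tanh(x/\sqrt2)$ of the one dimensional $\phi^4$ model is asymptotically stable under odd perturbations of finite energy. Their argument relies on numerical computations. A later proof by Kowalczyk and Martel avoids these by means of regularized Darboux transformations and a second Virial estimate. We give a short, self-contained proof which needs neither. It uses one Virial identity and one exponential weight. The coercivity of the Virial form follows from the Cauchy--Schwarz inequality and an integral evaluated in closed form.
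\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
The $\phi^4$ model on the line is the wave equation
\begin{equation}\label{phi4}
\partial_t^2\phi-\partial_x^2\phi=\phi-\phi^3,\qquad (t,x)\in\R\times\R .
\end{equation}
Its vacua $\pm1$ are joined by the static \emph{kink} $H(x)=\tanh(x/\sqrt2)$. The flow preserves oddness and the energy
\[
\int_\R \tfrac12(\partial_t\phi)^2+\tfrac12(\partial_x\phi)^2+\tfrac14(1-\phi^2)^2 .
\]
We measure the deviation from the kink by $\varphi=(\varphi_1,\varphi_2)=(\phi-H,\partial_t\phi)$. The Cauchy problem for $\varphi$ is locally well-posed in $H^1\times L^2$, by the usual contraction argument. Our purpose is to give a simpler proof of the following theorem of Kowalczyk, Martel and Mu\~noz \cite{KMM}.

\begin{theorem}\label{TH1}
There is $\ve_0>0$ with the following property. If $\varphi(0)=\varphi^{in}$ is odd and $\|\varphi^{in}\|_{H^1\times L^2}<\ve_0$, then $\varphi$ is global and, on every bounded interval $I$,
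\[
\lim_{t\to\pm\infty}\|\varphi(t)\|_{H^1(I)\times L^2(I)}=0 .
\]
\end{theorem}

The linearized equation has no such decay. Indeed, $-\partial_x^2-1+3H^2$ has the eigenvalue $\mu^2=\frac32$, whose normalized eigenfunction
\[
Y_1(x)=2^{-3/4}3^{1/2}\tanh(x/\sqrt2)\sech(x/\sqrt2)
\]
is odd. We separate this \emph{internal mode} from the radiation by writing
\[
\varphi_1=z_1Y_1+u_1,\qquad \varphi_2=\mu z_2Y_1+u_2,\qquad \int_\R u_1Y_1=\int_\R u_2Y_1=0 .
\]
We also recover the global estimate of \cite{KMM}, from which Theorem \ref{TH1} is deduced.

\begin{theorem}\label{TH2}
There are $c_0,C>0$ such that the solutions in Theorem \ref{TH1} satisfy
\[
\int_\R (z_1^4+z_2^4)\,dt+\int_\R\!\int_\R\big((\partial_xu_1)^2+u_1^2+u_2^2\big)e^{-c_0|x|}\,dx\,dt\le C\|\varphi^{in}\|_{H^1\times L^2}^2 .
\]
\end{theorem}

\subsection{Discussion of earlier work}
Orbital stability of the kink is due to Henry, Perez and Wreszinski \cite{HPW}. The damping of an internal mode by resonance with the continuous spectrum, under a nonlinear Fermi Golden Rule, goes back to Sigal \cite{Si} and to Soffer and Weinstein \cite{SW}.

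Theorem \ref{TH1} was first proved in \cite{KMM}, by a Virial method descended from the work of Martel and Merle \cite{MM}. The Virial functional is coupled there to the internal mode. The resulting quadratic form is shown to be positive with the help of numerical integration and shooting.

The simplest proof known to us is that of Kowalczyk and Martel \cite{KM}, which covers a class of models and uses no numerics. It treats the internal mode separately, by testing the equation against a truncated generalized eigenfunction. Its first Virial estimate leaves a local term of the wrong sign. To control this term, following the strategy of \cite{KMM2}, one applies two Darboux transformations, regularizes them because they lose derivatives, proves a second Virial estimate at another scale, and transfers the result back to the original unknown. Darboux transformations are also used by Cuccagna and Maeda \cite{CM} for several internal modes, and by Chen, Li and Yang \cite{CLY} for moving kinks without threshold resonance. For dispersive estimates near the $\phi^4$ kink on long time intervals, see Delort and Masmoudi \cite{DM}.

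The present proof has no transformed problem, hence no regularization, second Virial estimate or transfer estimate. Two observations make this possible.
\begin{itemize}
\item[(i)] The orthogonality of the radiation to the internal mode improves the pointwise bound $w(x)^2\le x\int w_x^2$ enough to make the first Virial form coercive, uniformly at large scales (Lemma \ref{le:coer}). This is a constrained version of Bargmann's trace bound \cite{Ba}.
\item[(ii)] Since odd functions vanish at the origin, one can work on the half-line with the pure exponential weight $e^{-2ax}$. It serves both in the Virial functional and as the truncation in the Fermi Golden Rule. In both places the terms due to localization combine exactly into expressions involving only $\partial_x(e^{-ax}v)$, where $v$ is the radiation.
\end{itemize}
Apart from the size of the data, $a$ is the only parameter. On the other hand, (i) is a computation for the $\phi^4$ potential, and we do not claim the generality of \cite{KM}.

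The remaining ingredients are borrowed, and are proved again below. From \cite{KMM} come the functionals $\mathcal I$, $\mathcal K$ and $\mathcal H$, the conjugation by a weight, the cubic inequality \eqref{cubic}, and the idea of reading the orthogonality condition on $w_x$. The functional $\mathcal J$ is a variant of the one introduced in \cite{KM}. The generalized eigenfunction $g$ was found by Segur \cite{Se}, and exact evaluations of the Fermi Golden Rule constant appear in \cite{DM,CLY}. For a direct coercivity argument for a Virial form in another model, see Holmer and Malik \cite{HM}.

\section{Outline of the proof}\label{sec:outline}

1. \emph{Rescaling and spectral decomposition.} From now on $x\ge0$. Space integrals, the scalar product $\langle\cdot,\cdot\rangle$ and the $L^2$ norm $\|\cdot\|$ are taken on $(0,\infty)$. Set
\[
T=\tanh x,\qquad S=\sech x,\qquad U(t,x)=\varphi_1(\sqrt2\,t,\sqrt2\,x).
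\]
For odd solutions, \eqref{phi4} becomes
\begin{equation}\label{eqU}
U_{tt}+LU=-N(U),\qquad U(t,0)=0,
\end{equation}
where
\[
L=-\partial_x^2+V,\qquad V=4-6S^2,\qquad N(U)=6TU^2+2U^3 .
\]
The function $Y=\sqrt3\,TS$ satisfies $\|Y\|=1$ and $LY=\omega^2Y$, with $\omega=\sqrt3$. Define
\[
p=\langle U,Y\rangle,\quad Z=p+\frac i\omega\dot p,\quad v=U-pY,\quad n=\langle N(U),Y\rangle,\quad F=N(U)-nY .
\]
Then
\begin{equation}\label{sys}
\dot Z=-i\omega Z-\frac i\omega n,\qquad v_{tt}+Lv=-F,\qquad v(t,0)=0,\qquad \langle v,Y\rangle=0 .
\end{equation}
These unknowns are those of Theorem \ref{TH2}, up to scaling:
\begin{equation}\label{dict}
(z_1+iz_2)(\sqrt2\,t)=2^{3/4}Z(t),\qquad (u_1,\sqrt2\,u_2)(\sqrt2\,t,\sqrt2\,x)=(v,v_t)(t,x).
\end{equation}

2. \emph{The weight.} For $a\in(0,\frac14]$, to be chosen small, let
\[
w=e^{-ax}v,\qquad D=\|w_x\|,\qquad Q=|Z|^2+D,\qquad \mathcal H=\int e^{-3ax}(v_t^2+v_x^2+v^2).
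\]

3. \emph{Estimates in time average.} The Virial identity bounds $\int D^2dt$ by $\int|Z|^4dt$, with a constant independent of $a$. The Fermi Golden Rule gives a converse bound with a constant $O(\sqrt a)$. For small $a$, both integrals are therefore controlled by the initial data. An equipartition identity then bounds $\int\mathcal H\,dt$.

4. \emph{Convergence.} The function $\mathcal H+|Z|^4$ is integrable and Lipschitz in time, so it tends to zero.

\medskip
We write $\ve=\|\varphi^{in}\|_{H^1\times L^2}$ and assume $\ve\le1$. The constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, are absolute. The constants $C_a$ depend only on $a$. Time derivatives are computed for data in $(H^2\cap H^1_0)\times H^1_0$, a regularity which the flow preserves. The resulting identities involve only continuous functions on $H^1_0\times L^2$, so they extend to the energy space by density and continuous dependence.

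\section{Preliminaries}

\subsection{Orbital stability}
\begin{proposition}[\cite{HPW}]\label{pr:orb}
If $\ve$ is small, the solution is global and, at all times,
\begin{equation}\label{small}
|Z|+\|v\|_{H^1}+\|v\|_{L^\infty}+\|v_t\|\lesssim\ve .
\end{equation}
\end{proposition}
\begin{proof}
Since $Y>0$ on $(0,\infty)$, every $U\in C_c^\infty(0,\infty)$ satisfies
\[
\langle LU,U\rangle-3\|U\|^2=\int Y^2\big((U/Y)_x\big)^2\ge0 .
\]
Adding $\langle LU,U\rangle\ge\|U_x\|^2-2\|U\|^2$ gives $2\langle LU,U\rangle\ge\|U\|_{H^1}^2$, which extends to $H^1_0$. Hence the conserved quantity $\|U_t\|^2+\langle LU,U\rangle+\int(4TU^3+U^4)$ is comparable to $\|U_t\|^2+\|U\|_{H^1}^2$ as long as the latter is small. A continuity argument and the embedding $H^1\subset L^\infty$ finish the proof.
\end{proof}

\subsection{The Fermi Golden Rule}
Let $k=\sqrt8$ and
\[
g=(2+S^2)\sin kx+kT\cos kx,\qquad f=6TY^2-\langle 6TY^2,Y\rangle Y .
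\]
The function $g$ and its derivatives are bounded, $g(0)=0$, and $|f|\lesssim e^{-x}$.

\begin{lemma}\label{le:FGR}
We have $Lg=4\omega^2g$ and $\Gamma:=-\langle f,g\rangle=36\pi/\sinh(\sqrt2\,\pi)>0$.
\end{lemma}
\begin{proof}
We use $T'=S^2$, $(S^j)'=-jTS^j$ and $(S^j)''=j^2S^j-j(j+1)S^{j+2}$. They give
\[
g''=-(16+20S^2+6S^4)\sin kx-kT(8+6S^2)\cos kx=-(8+6S^2)g,
\]
that is, $Lg=12g$. Since $LY=3Y$, it follows that $\langle Y,g\rangle=0$, and so $\Gamma=-18\int T^3S^2g$.

Put $I_j=\int S^j\cos kx$. The formula for $(S^j)''$ yields $j(j+1)I_{j+2}=(j^2+8)I_j$, whence $I_4=2I_2$ and $I_6=\frac{12}5I_2$. Moreover
\[
T^3S^2(2+S^2)=-\big(S^2-\tfrac14S^4-\tfrac16S^6\big)',\qquad T^4S^2=S^2-2S^4+S^6 .
\]
After one integration by parts,
\[
\int T^3S^2g=k\big(2I_2-\tfrac94I_4+\tfrac56I_6\big)=-\tfrac k2I_2 .
\]
The classical Fourier transform $I_2=\frac{\pi k}{2\sinh(\pi k/2)}$ gives the result.
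\end{proof}

\subsection{Weighted inequalities}
\begin{lemma}
For $v\in H^1_0$, with $w$ and $D$ as in Section \ref{sec:outline},
\begin{gather}
|w(x)|\le\sqrt x\,D,\qquad \int e^{-3ax}(v^2+v_x^2)\le C_aD^2,\label{hardy}\\
\int e^{-2ax}|v|^3\le 9a^{-2}\|v\|_{L^\infty}D^2 .\label{cubic}
\end{gather}
\end{lemma}
\begin{proof}
The first bound follows from $w(0)=0$ and the Cauchy--Schwarz inequality. It implies the second, because $v=e^{ax}w$ and $v_x=e^{ax}(w_x+aw)$. If $X$ is the left side of \eqref{cubic}, then
\[
X=\int e^{ax}|w|^3=-\frac3a\int e^{ax}|w|\,w\,w_x\le\frac3aD\Big(\int e^{2ax}w^4\Big)^{1/2}\le\frac3aD\,\|v\|_{L^\infty}^{1/2}X^{1/2}.\qedhere
\]
\end{proof}

\section{Virial arguments}

\subsection{The Virial identity}
Let $\psi=(1-e^{-2ax})/(2a)$, so that $\psi'=e^{-2ax}$ and $0\le\psi\le\min(x,\frac1{2a})$. Define
\begin{equation}\label{defI}
\Lambda v=\psi v_x+\tfrac12\psi'v=e^{ax}\big(\psi w_x+\tfrac12w\big),\qquad \mathcal I=\langle\Lambda v,v_t\rangle .
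\end{equation}
Integrating by parts, and using $\psi(0)=v(0)=0$, we find $\langle\Lambda v_t,v_t\rangle=0$ and
\begin{gather*}
-\langle\Lambda v,v_{xx}\rangle=\int\psi'v_x^2+\frac12\int\psi''vv_x=\int e^{-2ax}v_x(v_x-av)=\int(w_x+aw)w_x=D^2,\\
\langle\Lambda v,Vv\rangle=-\frac12\int\psi V'v^2=-6\int\psi TS^2v^2 .
\end{gather*}
Thus \eqref{sys} gives
\begin{equation}\label{virial}
-\dot{\mathcal I}=\mathcal B(v)+\langle\Lambda v,F\rangle,\qquad \mathcal B(v):=D^2-6\int\psi TS^2v^2 .
\end{equation}

\subsection{Coercivity of the form $\mathcal B$}
\begin{lemma}\label{le:coer}
For all small $a>0$ and all $v\in H^1_0$ with $\langle v,Y\rangle=0$, we have $\mathcal B(v)\ge\frac1{50}D^2$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} A pointwise bound. Let
\[
h_a(x)=\int_x^\infty e^{ay}T(y)S(y)\,dy,\qquad e_a=\frac{h_a}{\|h_a\|},\qquad \theta_a(x)=\int_0^xe_a .
\]
The orthogonality condition reads $\langle w,h_a'\rangle=0$, that is, $\langle w_x,e_a\rangle=0$. Therefore
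\[
w(x)=\big\langle w_x,\mathbf 1_{[0,x]}-\theta_a(x)e_a\big\rangle,\qquad \big\|\mathbf 1_{[0,x]}-\theta_a(x)e_a\big\|^2=x-\theta_a(x)^2,
\]
and so $w(x)^2\le(x-\theta_a(x)^2)D^2$. Since $\psi\le x$,
\[
\mathcal B(v)\ge(1-\sigma_a)D^2,\qquad \sigma_a:=6\int xe^{2ax}TS^2\,(x-\theta_a^2).
\]
As $a\to0$, $h_a$ tends in $L^2$ to $h_0=S$, which has norm one. Hence $\theta_a(x)\to\theta(x):=\int_0^xS$. As $0\le x-\theta_a^2\le x$, dominated convergence gives $\sigma_a\to\sigma_0$. It is enough to show that $\sigma_0<0.97$.

\textbf{Step 2.} The value of $\sigma_0$. From $6TS^2=-3(S^2)'$ we get
\[
\frac{\sigma_0}3=\int 2xS^2-\int\theta^2S^2-\int 2x\theta S^3 .
\]
The first integral is $2\int(1-T)=2\log2$. In the other two we use $\theta=\arcsin T\in(0,\frac\pi2)$ as a variable, so that $S=\cos\theta$ and $dx=d\theta/\cos\theta$. The second is $\int_0^{\pi/2}\theta^2\cos\theta\,d\theta=\frac{\pi^2}4-2$. For the third, note that
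\[
P(\theta)=\tfrac12\big(\tfrac{\pi^2}4-\theta^2\big)-\theta\sin\theta\cos\theta-\tfrac12\cos^2\theta
\]
satisfies $P'=-2\theta\cos^2\theta$ and $P(\frac\pi2)=0$. Integrating by parts and setting $s=\frac\pi2-\theta$,
\[
\int2x\theta S^3\,dx=\int_0^{\pi/2}\frac{P(\theta)}{\cos\theta}\,d\theta=\frac14\int_0^\pi\frac{s(\pi-s)}{\sin s}\,ds-\frac32=\frac74\zeta(3)-\frac32 .
\]
The last equality comes from the Fourier series $s(\pi-s)=\frac8\pi\sum_{j\text{ odd}}j^{-3}\sin js$ and from $\int_0^\pi\frac{\sin js}{\sin s}ds=\pi$ for odd $j$. Termwise integration is allowed because $|\sin js|\le j\sin s$. Altogether,
\[
\sigma_0=\frac{21}2+6\log2-\frac34\pi^2-\frac{21}4\zeta(3).
\]
Since $\log2<0.694$, $\pi^2>9.86$ and $\zeta(3)>1.2$, we have $\sigma_0<10.5+4.164-7.395-6.3=0.969$.
\end{proof}

\begin{remark}
Without the term $\theta^2$, the number $\sigma_0$ would be Bargmann's integral for the potential $6xTS^2$, which equals $6\log2>1$. The orthogonality condition lowers it to $0.945\ldots$
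\end{remark}

\section{End of the proof of Theorems \ref{TH1} and \ref{TH2}}

\subsection{Error terms and the global estimate}
\begin{proposition}\label{pr:main}
If $a$ is small enough, and $\ve$ is small enough depending on $a$, then
\begin{equation}\label{global}
\int_\R\big(|Z|^4+\mathcal H\big)\,dt\le C_a\ve^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $m=\langle v,e^{-2ax}g\rangle$ and $M=\dot m+2i\omega m$. Besides $\mathcal I$, we use
\[
\mathcal J=\operatorname{Re}\Big[Z^2M+\frac{\Gamma}{16i\omega}\big(Z^4+4Z^3\bar Z\big)\Big],\qquad \mathcal K=\int e^{-3ax}vv_t .
\]
The Cauchy--Schwarz inequality and \eqref{small} give
\begin{equation}\label{bounds}
|M|^2\le C_a\mathcal H,\qquad |\mathcal I|+|\mathcal J|+|\mathcal K|\le C_a\ve^2 .
\end{equation}
We shall prove that
\begin{align}
-\dot{\mathcal I}&\ge\tfrac1{100}D^2-C|Z|^4,\label{dI}\\
\dot{\mathcal J}&\ge\tfrac\Gamma4|Z|^4-C\sqrt a\,Q^2-C_a\ve\mathcal H,\label{dJ}\\
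\dot{\mathcal K}&\ge\mathcal H-C_aQ^2 .\label{dK}
\end{align}

\textbf{Step 1.} These inequalities imply \eqref{global}. Integrate them over $[-\tau,\tau]$ and use \eqref{bounds}. With all integrals taken over this time interval, we obtain successively
\begin{align*}
\int Q^2\,dt&\le C\int|Z|^4\,dt+C_a\ve^2\\
&\le C\sqrt a\int Q^2\,dt+C_a\ve\int\mathcal H\,dt+C_a\ve^2\\
&\le\big(C\sqrt a+C_a\ve\big)\int Q^2\,dt+C_a\ve^2 .
\end{align*}
Choose $a$, and then $\ve$, so that the last bracket is at most $\frac12$. Then $\int Q^2dt\le C_a\ve^2$, and \eqref{dK} gives the same bound for $\int\mathcal H\,dt$. It remains to let $\tau\to\infty$.

\textbf{Step 2.} The nonlinear terms. We claim that
\begin{equation}\label{decF}
F=N(v)+p^2f+R,\qquad |R|\lesssim\ve Qe^{-x/2},\qquad |n|\lesssim Q .
\end{equation}
Indeed, $N(U)=N(v)+6p^2TY^2+r$, where
\[
r=12pTYv+6pYv^2+6p^2Y^2v+2p^3Y^3 .
\]
We have $Y\lesssim e^{-x}$, and $|v|\le\sqrt x\,e^{x/4}D$ by \eqref{hardy}. Together with \eqref{small}, this yields
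\[
|r|\lesssim\ve e^{-x}(|v|+p^2)\lesssim\ve Qe^{-x/2},\qquad |\langle N(v),Y\rangle|\lesssim\ve\int e^{-x}|v|\lesssim\ve D .
\]
Thus \eqref{decF} holds with $R=r-\langle N(v)+r,Y\rangle Y$.

\textbf{Step 3.} Proof of \eqref{dI}. By \eqref{defI} and \eqref{hardy},
\[
|\langle\Lambda v,p^2f+R\rangle|\lesssim(|Z|^2+\ve Q)\int e^{-x/4}\big(x|w_x|+|w|\big)\lesssim|Z|^2D+\ve D^2 .
\]
An integration by parts gives
\[
\langle\Lambda v,N(v)\rangle=\int(\psi'T-2\psi S^2)v^3+\frac12\int\psi'v^4 .
\]
Since $\psi S^2\lesssim e^{-2ax}$, this is at most $C_a\ve D^2$ in absolute value, by \eqref{cubic}. Now \eqref{virial} and Lemma \ref{le:coer} give
\[
-\dot{\mathcal I}\ge\big(\tfrac1{50}-C_a\ve\big)D^2-C|Z|^2D,
\]
and \eqref{dI} follows from Young's inequality.

\textbf{Step 4.} Proof of \eqref{dJ}. By Lemma \ref{le:FGR},
\[
(L-4\omega^2)(e^{-2ax}g)=4a\,e^{-ax}(e^{-ax}g)' .
\]
Testing the equation of $v$ against $e^{-2ax}g$, we get
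\[
\ddot m+4\omega^2m=4a\langle w_x,e^{-ax}g\rangle-\langle F,e^{-2ax}g\rangle .
\]
The first term on the right is $O(\sqrt a\,D)$, since $\|e^{-ax}g\|\lesssim a^{-1/2}$. We split the second according to \eqref{decF}. From $|1-e^{-2ax}|\le2ax$ we have $\langle f,e^{-2ax}g\rangle=-\Gamma+O(a)$. The contribution of $R$ is $O(\ve Q)$, and by \eqref{small} and \eqref{hardy},
\[
|\langle N(v),e^{-2ax}g\rangle|\lesssim\|v\|\,\|e^{-2ax}v\|\le C_a\ve D .
\]
For $\ve$ small depending on $a$, it follows that
\[
\dot M-2i\omega M=\ddot m+4\omega^2m=\Gamma p^2+O(\sqrt a\,Q).
\]
Recall that $\dot Z=-i\omega Z+O(Q)$, $|Z|\lesssim\ve$ and $p=\frac12(Z+\bar Z)$. Hence
\begin{align*}
\frac d{dt}(Z^2M)&=\frac\Gamma4\big(|Z|^4+Z^4+2Z^3\bar Z\big)+O\big(\sqrt a\,Q^2+\ve Q|M|\big),\\
\frac d{dt}\big(Z^4+4Z^3\bar Z\big)&=-4i\omega\big(Z^4+2Z^3\bar Z\big)+O(\ve Q^2).
\end{align*}
The oscillating terms cancel in $\dot{\mathcal J}$. Since $Q|M|\le Q^2+C_a\mathcal H$ by \eqref{bounds}, and we may assume $\ve\le\sqrt a$, we obtain \eqref{dJ}.

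\textbf{Step 5.} Proof of \eqref{dK}. From \eqref{sys},
\[
\dot{\mathcal K}=\int e^{-3ax}\big(v_t^2-v_x^2+3avv_x-Vv^2-vF\big).
\]
By \eqref{decF}, $|F|\lesssim|v|+Qe^{-x/2}$. Therefore
\[
\dot{\mathcal K}\ge\mathcal H-C\int e^{-3ax}(v^2+v_x^2)-CQ^2,
\]
and \eqref{hardy} gives \eqref{dK}.
\end{proof}

\subsection{Conclusion}
Fix $a$ and then $\ve_0$ so that Propositions \ref{pr:orb} and \ref{pr:main} apply for $\ve<\ve_0$. By oddness and \eqref{dict}, estimate \eqref{global} is Theorem \ref{TH2} with $c_0=3a/\sqrt2$.

Finally, \eqref{sys} gives
\[
\dot{\mathcal H}=2\int e^{-3ax}v_t\big(3av_x+(1-V)v-F\big).
\]
By \eqref{small}, $\dot{\mathcal H}$, $Z$ and $\dot Z$ are bounded uniformly in time. So the nonnegative function $\mathcal H+|Z|^4$ is Lipschitz on $\R$. It is integrable by \eqref{global}, and hence tends to $0$ as $t\to\pm\infty$. Since $U=pY+v$ and $|p|+|\dot p|\lesssim|Z|$, the pair $(U,U_t)$ tends to $0$ in $H^1\times L^2$ on every bounded subinterval of $[0,\infty)$. Undoing the scaling and using oddness proves Theorem \ref{TH1}. \qed

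\end{document}
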